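\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\cali}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{sit}[defn]{}
\newtheorem{example}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
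\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title[Free Discriminants for Licci Singularities]{Free Discriminants for All Licci Singularities of Dimension at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an isolated singularity of dimension at most two lie in the linkage class of a complete intersection. We prove that the divisorial part of the discriminant of its versal deformation is a free divisor. No Gorenstein hypothesis is needed, so the theorem covers every normal surface singularity in $\CC^4$. For those surfaces the liftable vector fields are free only in the complete intersection case; the free module consists of the logarithmic vector fields, not all of which lift. The proof rests on a depth estimate for the normal module twisted by the square of the canonical module, which we carry along generic double links. The bound on the dimension is sharp.
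\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

By theorems of Saito \cite{Sa} and Looijenga \cite{Lo}, the versal deformation of an isolated complete intersection singularity has a free divisor as its discriminant. Van Straten \cite{vSt} proved the same for reduced curves in $\CC^3$. Buchweitz, Ebeling and Graf von Bothmer \cite{BEB} extended this to several classes of singularities of small dimension. Among the \emph{licci} singularities, those in the linkage class of a complete intersection, they covered the artinian ones and the Gorenstein curves and surfaces. They left open how far their criterion reaches.

Each of these proofs shows that the relative $T^1$ is Cohen-Macaulay, that is, that the liftable vector fields form a free module. For surfaces that are not Gorenstein this fails at the first instance. The cone over the twisted cubic has a two-dimensional base whose discriminant is a point, and \cite[Example 4.6]{BEB} gives this as the reason why van Straten's theorem has no analogue for surfaces in $\CC^4$.

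We show that the analogue does hold, and in every codimension, once the components of the discriminant that are not divisors are set aside. For \emph{every} isolated licci singularity of dimension at most two, the remaining hypersurface is a free divisor, and the endomorphism ring of its Jacobi ideal is its normalization. The theorem applies to
\begin{itemize}
\item all normal surface singularities in $\CC^4$,
\item all normal licci surface singularities of any codimension and Cohen-Macaulay type, for instance those defined by four equations in $\CC^5$, and
\item all reduced licci curve singularities, where nothing needs to be set aside.
\end{itemize}
In dimension three the statement is false: an isolated Gorenstein threefold singularity in $\CC^6$ has a free discriminant only if it is a complete intersection. We make no claim about singularities outside the licci class, and we do not classify the free cases in higher dimensions.

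The mechanism for surfaces is as follows. Let $X\to S$ be the versal family, $\cali$ the ideal of $X$, and $\omega$ its canonical module. Put $H=\Hom(\cali,\omega^{(2)})$. We construct an exact sequence
\[
0\to \Ext^2_X(H,\omega)\to T^1_{X/S}\to G\to \Ext^3_X(H,\omega)
\]
with $G$ Cohen-Macaulay. The first term measures the logarithmic vector fields that do not lift. The last term vanishes because $\depth H\ge\dim X-2$, and most of our work goes into this inequality. Damon \cite{Da} also compares a normal space with a Cohen-Macaulay module, but his module maps onto the normal space and gives the weaker structure of a free* divisor. Ours is a quotient, and it gives freeness of the reduced divisor.

The use of generic links, and the regularity in codimension three that they provide, are due to Huneke and Ulrich \cite{HU1}. The idea of transporting deformation-theoretic modules along links goes back to Buchweitz \cite{Buc} and Buchweitz-Ulrich \cite{BU}. The Cohen-Macaulay property of the normal module and of $\Sym^2\omega$ belongs to this classical theory; see also \cite{Her,HU2}. Together with \cite[Theorem 4.3]{BEB} it suffices for curves, so the essential novelty lies in the case of surfaces.

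Section 1 states the theorem and reduces it to a question of depth. Section 2 proves the depth estimate for generic double links, and Section 3 transfers it to versal deformations. Section 4 completes the proof. Section 5 relates some of the new free divisors to dual varieties and treats threefolds in $\CC^6$.

\section{Discriminants and Logarithmic Vector Fields}

\begin{sit}\label{sit:versal}
Let $X_0$ be an isolated Cohen-Macaulay singularity of dimension $n$, and let $f:X\to S$ be a versal deformation with $S$ smooth. Such a family is the product of the semi-universal one with a smooth germ, so its choice is immaterial in what follows. By openness of versality \cite{Fle}, $f$ is versal for all nearby fibres.

The critical locus $C\subset X$, where $f$ is not smooth, is finite over $S$ and contains $\Sing X$. Its image is the \emph{discriminant}. We write $\Delta$ for the reduced union of the components of $f(C)$ of codimension one in $S$. It is a \emph{free divisor} if the module $\Der_S(-\log\Delta)$ of vector fields tangent to $\Delta$ is free. The empty divisor is allowed. The quotient $\Der_S/\Der_S(-\log\Delta)$ is isomorphic to the Jacobi ideal of $\Delta$ in $\calo_\Delta$.

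Put $T=f_*T^1_{X/S}$. The Kodaira-Spencer map $\Der_S\to T$ is surjective, and its kernel is the module of \emph{liftable} vector fields. Let $T_0\subseteq T$ be the largest submodule whose support has codimension at least two in $S$.
\end{sit}

\begin{sit}\label{sit:classical}
At a point of $C$ where $X$ is smooth, the fibre is a complete intersection, and the following facts hold for the germ of $f$; see \cite[Ch.~4 and 6]{Lo} or \cite[Theorem 2.4]{BEB}. The space $C$ is normal of dimension $\dim S-1$ and is birational to its image. The module $T^1_{X/S}$ is maximal Cohen-Macaulay over $\calo_C$. The liftable vector fields are those tangent to the image of $C$.
\end{sit}

The next criterion replaces $T$ by $T/T_0$ in \cite[Theorem 2.5]{BEB}, and thereby becomes necessary as well as sufficient.

\begin{prop}\label{prop:criterion}
Assume that $f(\Sing X)$ has codimension at least two in $S$. Then there are exact sequences
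\begin{gather*}
0\to \Der_S(-\log\Delta)\to\Der_S\to T/T_0\to 0,\\
0\to\{\text{liftable vector fields}\}\to \Der_S(-\log\Delta)\to T_0\to 0 .
\end{gather*}
In particular, $T/T_0$ is the Jacobi ideal of $\Delta$, and $\Delta$ is free if, and only if, $T/T_0$ is zero or Cohen-Macaulay.
\end{prop}

\begin{proof}
By \ref{sit:classical}, $T$ is a torsion module. So all associated primes of $T/T_0$ have height one, and the same holds for the Jacobi ideal. The kernels of the maps from $\Der_S$ to these two modules are therefore determined outside any subset of codimension two. They agree outside $f(\Sing X)$, by \ref{sit:classical} applied to each singular point of a fibre. This gives the first sequence, and the second follows from it. The last assertion is the Auslander-Buchsbaum formula.
\end{proof}

\begin{example}\label{ex:cubic}
Let $Q$ be the four-dimensional variety of $2\times3$ matrices of rank at most one. By Pinkham \cite{Pi}, a general linear map $Q\to\CC^2$ is the semi-universal deformation of the cone over the twisted cubic, and its only critical point is the vertex. Here $\Delta$ is empty and $T=T_0=\CC^2$.

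Consider a surface germ in $\CC^4$ given by a $2\times 3$ matrix whose entries vanish at the origin and have general linear parts. It is isomorphic to this cone. Indeed, scaling the coordinates exhibits it as a singular fibre in a deformation of the cone.
\end{example}

Recall that two ideals $\fa,\fb$ of height $c$ in a regular local ring are \emph{linked} if $\fa=(\alpha):\fb$ and $\fb=(\alpha):\fa$ for a regular sequence $\alpha$ of length $c$. An ideal is \emph{licci} if a finite chain of links joins it to a complete intersection. Licci ideals are Cohen-Macaulay, and every Cohen-Macaulay ideal of height two is licci \cite{PS}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X_0$ be an isolated licci singularity of dimension $n\le 2$, and $f:X\to S$ a versal deformation with smooth base. Then:
\begin{enumerate}
\item $\Delta$ is a free divisor.
\item If $\Delta$ is not empty, the endomorphism ring of its Jacobi ideal is the normalization of $\calo_\Delta$.
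\item If $n\le1$, then $T_0=0$. If $n=2$, then
\[
T_0\cong f_*\Ext^2_X\bigl(\Hom(\cali,\omega_X^{(2)}),\omega_X\bigr),
\]
where $\cali$ is the ideal of $X$ in a smooth ambient germ and $\omega_X^{(2)}$ is the reflexive square of $\omega_X$. This module vanishes if $X_0$ is Gorenstein.
\end{enumerate}
\end{theorem}

The case $n=0$ is contained in \cite[Section 3]{BEB}. We prove the cases $n=1,2$ in Section \ref{sec:proof}.

\section{A Depth Estimate Along Generic Double Links}\label{sec:links}

In this section $P$ is a polynomial ring over $\CC$ and all modules are finitely generated. Unless another ring is indicated, $\Hom$, $\Ext$ and the projective dimension $\pd$ are taken over the ambient polynomial ring. We abbreviate ``maximal Cohen-Macaulay'' to MCM.

\begin{sit}\label{sit:atiyah}
Let $\xi$ be a derivation of $P$ and $M$ a $P$-module. The rule
\[
p\cdot(m,m')=(pm,\;pm'+\xi(p)m)
\]
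makes $M\oplus M$ an extension of $M$ by $M$. Its class is the \emph{Atiyah class} $\at_M(\xi)\in\Ext^1(M,M)$. The construction is functorial, so $h_*\at_M(\xi)=h^*\at_N(\xi)$ for every $h:M\to N$. Let
\[
\At(M,N)\subseteq\Ext^1(M,N)
\]
be the submodule generated by these classes, for all $h$ and $\xi$. It is stable under pull-back in $M$ and push-forward in $N$.

Suppose that an ideal $\fa$ annihilates $M$ and $N$. Then each $a\in\fa$ acts on an extension of $M$ by $N$ through a map $M\to N$. This defines a natural homomorphism
\[
\rho:\Ext^1(M,N)\to\Hom\bigl(\fa,\Hom(M,N)\bigr)
\]
with kernel $\Ext^1_{P/\fa}(M,N)$. It sends $\at_M(\xi)$ to the map $a\mapsto\xi(a)\,\mathrm{id}_M$.
\end{sit}

\begin{defn}\label{def:good}
Let $R=P/I$ be Cohen-Macaulay of pure codimension $c$, and $V=\Spec R$. Put $\omega=\Ext^c(R,P)$ and $\omega_j=\Sym^j_R\omega$. Let $Z$ be the kernel of a surjection $F\to\omega$ with $F$ free over $P$. We call $V$ \emph{good} if the following conditions hold.
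\begin{enumerate}
\item[(G0)] Outside a closed subset of codimension at least five, $V$ is smooth or is analytically locally the product of a smooth germ with the variety $Q$ of \ref{ex:cubic}.
\item[(G1)] $\pd\omega_2\le c$ and $\pd\omega_3\le c+1$.
\item[(G2)] $\Ext^1(\omega,\omega_{j+1})=\At(\omega,\omega_{j+1})$ for $j=0,1,2$.
\item[(G3)] $\pd\Hom(Z,\omega_{j+1})\le c+j$ for $j=0,1,2$.
\end{enumerate}
\end{defn}

\begin{sit}\label{sit:reflexive}
By Schanuel's lemma and (G1), condition (G3) does not depend on $F$. Linear subspaces are good, and goodness persists when variables are adjoined to $P$.

For an $R$-module, $\pd\le c+k$ means that the depth at each prime is at least the local dimension of $R$ minus $k$. By (G0), $V$ is smooth in codimension three, hence normal. An $R$-module with $\pd\le c+2$ that is locally free on the smooth locus is therefore reflexive. In particular, (G0) and (G1) imply that $\omega_j$ is the reflexive power $\omega^{(j)}$ for $j\le3$, and that
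\[
\Hom(\omega,\omega_{j+1})=\omega_j\qquad(j=0,1,2).
\]
\end{sit}

The conditions are designed to survive an induction. Their use lies in the following consequence.

\begin{prop}\label{prop:depth}
If $V$ is good, then:
\begin{enumerate}
\item $\omega^{(2)}$ and the normal module $\Hom(I,R)$ are MCM;
\item $\Hom(I,R)$ is generated by the restrictions of the derivations of $P$;
\item $\pd\Hom(I,\omega^{(2)})\le c+2$.
\end{enumerate}
\end{prop}

\begin{proof}
The module $\omega^{(2)}=\omega_2$ is MCM by (G1). Put $E_j=\Ext^1(\omega,\omega_{j+1})$ and consider the exact sequence
\[
0\to\omega_j\to\Hom(F,\omega_{j+1})\to\Hom(Z,\omega_{j+1})\to E_j\to0 .
\]
For $j=2$, the cokernel of the first map has $\pd\le c+1$, so $\pd E_2\le c+2$.

For $j=0$, write $M^\vee=\Hom(M,\omega)$, and let $Z_R$ be the kernel of $F\otimes R\to\omega$, which is MCM. The sequence becomes $0\to Z_R^\vee\to Z^\vee\to E_0\to0$, and $Z^\vee$ is MCM by (G3). The surjection $Z\to Z_R$ factors through $Z^{\vee\vee}$. Thus $Z^{\vee\vee}\to Z_R$ is a surjection of MCM modules, and $E_0$ is the dual of its kernel. Hence $E_0$ is MCM.

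The map $\rho:E_j\to\Hom(I,\omega_j)$ is an isomorphism on the smooth locus. For $j=0,2$ both sides are reflexive by \ref{sit:reflexive}, so it is an isomorphism. This gives (1) and (3), and (2) is then (G2) for $j=0$.
\end{proof}

\begin{sit}\label{sit:construction}
Let $V$ be good and $c\ge2$. Choose generators $h_1,\dots,h_m$ of $I$. Adjoin variables $y_{ik}$ to $P$ to obtain a ring $P_1$, and set
\[
a_i=\sum_{k=1}^m y_{ik}h_k\quad(1\le i\le c-1),\qquad B=P_1/(a),\qquad \fc=IB .
\]
We keep the names $R$, $\omega$, $\omega_j$ for the extensions to $P_1$. Away from $V$, the equations $a_i$ define a vector subbundle of codimension $c-1$. As $V$ has codimension $c$, the scheme $Y=\Spec B$ is a complete intersection of codimension $c-1$.

Since $B/\fc=R$ is Cohen-Macaulay of codimension one in $B$, the $B$-modules $\fc$ and $J=\Hom_B(\fc,B)$ are MCM of rank one. Let $b\in J$ be the inclusion of $\fc$. Dualizing it gives
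\[
0\to B\xrightarrow{\,b\,}J\to\omega\to0 .
\]

Now choose generators $g_0=b,g_1,\dots,g_t$ of $J$, and adjoin variables $u_0,\dots,u_t$ to $P_1$ to obtain a ring $P'$. Write $B',\fc',J'$ for the extensions to $P'$, and put
\[
b'=\sum_i u_ig_i\in J',\qquad R'=\coker(b':\fc'\to B').
\]
The map $b'$ is generically an isomorphism, hence injective. So $R'$ is Cohen-Macaulay of pure codimension $c$ in $P'$, and its canonical module $\omega'$ fits into
\[
0\to B'\xrightarrow{\,b'\,}J'\to\omega'\to0 .
\]
We call $V'=\Spec R'$ a \emph{generic double link} of $V$. For a non-zero-divisor $x\in\fc$, the ideals $\fc'$ and $b'(\fc')$ are both linked to $xJ'$, at each point where the three ideals are proper. At any other point, $b'(\fc')$ is principal. So $V'$ is licci at each of its points if $V$ is.
\end{sit}

\begin{theorem}\label{thm:link}
A generic double link of a good variety is good.
\end{theorem}

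We first deal with the geometric condition.

\begin{lemma}\label{lem:geometry}
The scheme $Y$ is normal, and $V'$ satisfies \textup{(G0)}.
\end{lemma}

\begin{proof}
Call a point of $Y$ \emph{nodal} if, in suitable analytic coordinates, $Y$ is the product of a smooth germ with $y_1z_1+y_2z_2=0$, and the module $\fc$ is isomorphic to $(z_1,z_2)$. We claim that outside a closed subset of codimension at least six every point of $Y$ is smooth or nodal. In local computations we may replace the $h_k$ by any minimal system of generators of $I$, after a linear change of the $y_{ik}$.

Away from $V$, the scheme $Y$ is smooth. Over a smooth point of $V$ we have $I=(z_1,\dots,z_c)$ and $a=yz$, with $y$ a $(c-1)\times c$ matrix of variables. Then $Y$ is smooth where $y$ has rank $c-1$, and nodal where it has rank $c-2$. The locus of smaller rank has codimension seven in $Y$.

Over a point where $V$ is singular of type $Q$, the ideal $I$ is generated by $c-2$ coordinates and the signed minors $m_1,m_2,m_3$ of a $2\times3$ matrix of further coordinates $x_{ij}$. At a general value of $y$, the first $c-2$ equations $a_i$ eliminate the $c-2$ coordinates. After column operations on $(x_{ij})$, the last equation becomes $m_1$. The relation $x_{12}m_2+x_{13}m_3=0$ in $B$ shows that $\fc=(m_2,m_3)$ is isomorphic to $(x_{12},x_{13})$. So the point is nodal.

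The special values of $y$ over these points, and all values over the exceptional set in (G0), form a subset of codimension at least six in $Y$. This proves the claim. In particular, the complete intersection $Y$ is normal.

Over a smooth point of $Y$, the module $J$ is invertible. Then $V'$ is cut out by a linear form in the $u_i$ with an invertible coefficient, so it is smooth. Over a nodal point, $J$ is generated by the two maps sending $(z_1,z_2)$ to $(z_1,z_2)$ and to $(-y_2,y_1)$. After a linear change of the $u_i$, the equations of $V'$ are the maximal minors of
\[
\begin{pmatrix} z_1&z_2&u_1\\ y_2&-y_1&u_0\end{pmatrix}.
\]
The remaining points have codimension at least five in $V'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Put $J_j=\Sym^j_BJ$. We turn the conditions on $\omega$ into conditions on $J$, and these into conditions on $\omega'$. Throughout, $j\in\{0,1,2\}$ unless stated otherwise.

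\smallskip
\emph{Step 1: symmetric powers.} We claim that the sequences
\begin{equation}\label{eq:sym}
0\to J_j\xrightarrow{\,b\,}J_{j+1}\to\omega_{j+1}\to0,\qquad
0\to J'_j\xrightarrow{\,b'\,}J'_{j+1}\to\omega'_{j+1}\to0
\end{equation}
are exact. They are right exact, and the first maps are generically isomorphisms. So it suffices that $J_j$ be torsion-free over $B$. This is clear for $j\le1$.

The case $j=1$ gives $\pd J_2\le c$. The associated primes of $J_2$ thus have height at most one in $B$. There $J$ is invertible, as $B$ is normal. Hence $J_2$ is torsion-free, which proves the claim, and the case $j=2$ gives $\pd J_3\le c+1$. As $\pd J_1=c-1$, the second sequence in \eqref{eq:sym} yields (G1) for $V'$. Therefore \ref{sit:reflexive} applies to $V'$ as well.

\smallskip
\emph{Step 2: comparison of $\omega$ and $J$.} Let $N=\omega_{j+1}$. The maps
\[
b^*:\Ext^i(J,N)\to\Ext^i(B,N)\qquad(i=0,1)
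\]
vanish. Indeed, their targets $N$ and $N^{c-1}$ are torsion-free over $R$. At a minimal prime of the reduced ring $R$, the module $J$ is invertible, and $b$ is multiplication by an element that annihilates $N$. We obtain $\Hom(J,N)=\Hom(\omega,N)=\omega_j$ and an exact sequence
\begin{equation}\label{eq:ext}
0\to N\xrightarrow{\,\partial\,}\Ext^1(\omega,N)\to\Ext^1(J,N)\to0 .
\end{equation}

Let $F\to J$ be the free cover with basis $e_i\mapsto g_i$, and let $Z_J$ be its kernel. Take for $Z$ the kernel of $F\to\omega$. The extension $0\to Z_J\to Z\to B\to0$ is the pull-back along $b$ of $0\to Z_J\to F\to J\to 0$. Its connecting map thus factors through $b^*$, and we get an exact sequence
\begin{equation}\label{eq:syz}
0\to N\to\Hom(Z,N)\to\Hom(Z_J,N)\to0 .
\end{equation}

So far this step applies verbatim to $b'$ and $\omega'$. For $b$, evaluation at $e_0\in Z$ also splits \eqref{eq:syz}. Hence (G3) gives
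\begin{equation}\label{eq:pdquot}
\pd\Hom(Z_J,\omega_{j+1})\le c+j .
\end{equation}

\smallskip
\emph{Step 3: lifting extensions.} By (G2) and \eqref{eq:ext}, we have $\Ext^1(J,\omega_{j+1})=\At(J,\omega_{j+1})$. Every map $J\to\omega_{j+1}$ is multiplication by an element of $\omega_j$, so it lifts to a map $J\to J_{j+1}$. Thus $\At(J,J_{j+1})$ surjects onto $\Ext^1(J,\omega_{j+1})$. The long exact sequence of \eqref{eq:sym} now shows that
\begin{gather}
\Ext^1(J,J_{j+1})=\At(J,J_{j+1})+b_*\Ext^1(J,J_j),\label{eq:sum}\\
b_*:\Ext^2(J,J_j)\to\Ext^2(J,J_{j+1})\quad\text{is injective.}\label{eq:inj}
\end{gather}

\smallskip
\emph{Step 4: the variables $y_{ik}$.} Apply \ref{sit:atiyah} to the ideal $(a)$. As $B$ is Gorenstein and $J$ is MCM, we have $\Ext^1_B(J,B)=0$ and $\Hom(J,B)=\fc$. Composition with $b$ is the inclusion of $\fc$ into $B=\End(J)$. Hence
\[
\rho\circ b_*:\Ext^1(J,B)\to\Hom\bigl((a),\End(J)\bigr)=B^{c-1}
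\]
is injective, with image contained in $\fc^{\oplus(c-1)}$.

Let $\xi=\partial/\partial y_{ik}$. Since $\omega$ is extended from $P$, we have $\at_\omega(\xi)=0$. By functoriality, $\at_J(\xi)$ maps to zero in $\Ext^1(J,\omega)$. So $\at_J(\xi)=b_*\eta_{ik}$ for some $\eta_{ik}\in\Ext^1(J,B)$. The vector $\rho\, b_*\eta_{ik}=\xi(a)$ has the entry $h_k$ in place $i$ and zeros elsewhere, and these vectors generate $\fc^{\oplus(c-1)}$. It follows that the $\eta_{ik}$ generate $\Ext^1(J,B)$, and that
\[
\Ext^1(J,B)\cong\fc^{\oplus(c-1)},\qquad b_*\Ext^1(J,B)\subseteq\At(J,J).
\]
Induction on $j$ in \eqref{eq:sum} now gives
\begin{equation}\label{eq:Jrigid}
\Ext^1(J,J_{j+1})=\At(J,J_{j+1}).
\end{equation}

\smallskip
\emph{Step 5: depth for $J$.} Put $K_j=\Hom(Z_J,J_{j+1})$ for $-1\le j\le 2$. In the exact sequence
\[
0\to\Hom(J,B)\to\Hom(F,B)\to K_{-1}\to\Ext^1(J,B)\to0,
\]
the cokernel of the first map is the $B$-dual of the MCM module $\ker(F\otimes B\to J)$. The last term is MCM over $B$ by Step 4. So $\pd K_{-1}\le c-1$.

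Since $\Ext^1(Z_J,-)=\Ext^2(J,-)$, assertion \eqref{eq:inj} makes
\[
0\to K_{j-1}\xrightarrow{\,b\,}K_j\to\Hom(Z_J,\omega_{j+1})\to0
\]
exact for $j=0,1,2$. With \eqref{eq:pdquot} we conclude that
\begin{equation}\label{eq:K}
\pd K_j\le c+j\qquad(-1\le j\le 2).
\end{equation}

\smallskip
\emph{Step 6: passage to $\omega'$.} On $\Ext^2(J',J'_j)=\Ext^2(J,J_j)[u_0,\dots,u_t]$ we have
\[
b'_*=u_0b_*+\sum_{i\ge1}u_i(g_i)_* .
\]
Taking leading coefficients with respect to $u_0$, we see from \eqref{eq:inj} that $b'_*$ is injective. Hence
\[
0\to K_{j-1}\otimes P'\xrightarrow{\,b'\,}K_j\otimes P'\to\Hom(Z_J\otimes P',\omega'_{j+1})\to0
\]
is exact, and by \eqref{eq:K} its last term has $\pd\le c+j$. As $\pd\omega'_{j+1}\le c+j$ too, the sequence \eqref{eq:syz} for $b'$ gives (G3) for $V'$.

It remains to prove (G2). Put $N=\omega'_{j+1}$. The injectivity of $b'_*$ also shows that $\Ext^1(J',J'_{j+1})$ surjects onto $\Ext^1(J',N)$. By \eqref{eq:Jrigid}, the latter module therefore equals $\At(J',N)$. Since $\Hom(J',N)=\Hom(\omega',N)$, this is the image of $\At(\omega',N)$. By \eqref{eq:ext} for $b'$, it suffices to show that $\partial(N)\subseteq\At(\omega',N)$.

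The derivation $\xi=\partial/\partial u_i$ acts on $J'=J[u_0,\dots,u_t]$. Denoting classes in $\omega'$ by a bar, we get a $P'$-linear map $x\mapsto(\bar x,\overline{\xi x})$ from $J'$ to the extension that defines $\at_{\omega'}(\xi)$. It sends $b'$ to $(0,\bar g_i)$. So that extension is the push-out of $0\to B'\to J'\to\omega'\to0$ along $1\mapsto\bar g_i$, which means that $\partial(\bar g_i)=\pm\at_{\omega'}(\xi)$. Pushing forward along multiplication by $w\in\omega'_j$ shows that $\partial(w\bar g_i)\in\At(\omega',N)$. The elements $w\bar g_i$ generate $N$, and the proof is complete.
\end{proof}

\section{Versal Deformations of Licci Singularities}

We now show that every licci singularity is a section of a good variety. This is the specialization principle of \cite{HU1}, adapted to double links.

\begin{sit}\label{sit:presented}
Let $\calo=\CC\{x_1,\dots,x_e\}$ and fix $c$. Call an ideal $\fa\subseteq\calo$ \emph{presented} if it has height $c$ or is the unit ideal, and if $\fa=\gamma(I)\calo$. Here $\gamma:P\to\calo$ is a homomorphism of $\CC$-algebras, and $V=\Spec P/I$ arises from a linear subspace of codimension $c$ by finitely many generic double links. Complete intersections of height $c$ and the unit ideal are presented.

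We use generic perfection \cite[Ch.~3]{BV}. Let $M$ be a $P$-module with $\pd M\le r$ that is annihilated by an ideal whose extension to $\calo$ has height at least $r$. Then $\Tor_i^P(M,\calo)=0$ for $i>0$.
\end{sit}

\begin{prop}\label{prop:presented}
Every licci ideal of height $c$ in $\calo$ is presented.
\end{prop}

\begin{proof}
We may assume $c\ge2$. It suffices to prove the following claim. Let $\fb$ be a Cohen-Macaulay ideal of height $c$, and let $\alpha,\beta$ be regular sequences of length $c$ in $\fb$. If $(\alpha):\fb$ is presented, then so is $(\beta):\fb$. Indeed, taking $(\alpha)=\fb$ shows that every direct link of a complete intersection is presented. One then moves along a chain of links two steps at a time.

By prime avoidance, some element of $\fb$ can replace the first entry of both $\alpha$ and $\beta$ while keeping both sequences regular. Do the same for the second entries, and so on. This reduces the claim to sequences that differ in one entry, say $\alpha=(a^0,x)$ and $\beta=(a^0,x')$ with $a^0$ of length $c-1$.

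Put $\fa=(\alpha):\fb$ and $B_0=\calo/(a^0)$, and let $\fc_0$, $\fb_0$ be the images of $\fa$, $\fb$ in $B_0$. By \cite{PS} we have $\fb=(\alpha):\fa$. In terms of fractional ideals, $\fc_0=x\fb_0^{-1}$ and $\fb_0=x\fc_0^{-1}$. Therefore
\[
x'/x\in\Hom_{B_0}(\fc_0,B_0),\qquad \bigl((\beta):\fb\bigr)B_0=x'\fb_0^{-1}=(x'/x)\,\fc_0 .
\]

Let $\gamma$ present $\fa$, and use the notation of \ref{sit:construction}. As $a^0\subset\fa$, we can extend $\gamma$ to $P_1$ so that $\gamma(a)=a^0$. By generic perfection, $R$ and all MCM $B$-modules are Tor-independent of $\calo$ over $P_1$. Hence $B\otimes\calo=B_0$ and $\fc\otimes\calo=\fc_0$. A free resolution of $\fc$ over $B$, and its $B$-dual, break into short exact sequences of MCM modules. So both stay exact upon tensoring with $\calo$, which gives $J\otimes\calo=\Hom_{B_0}(\fc_0,B_0)$.

We can therefore extend $\gamma$ to $P'$ so that $b'$ becomes $x'/x$. Then $R'\otimes\calo=\calo/((\beta):\fb)$, as required.
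\end{proof}

\begin{sit}\label{sit:family}
Let $X_0\subset(\CC^e,0)$ be an isolated licci singularity of dimension $n\ge1$. By \ref{thm:link} and \ref{prop:presented}, $X_0=g^{-1}(V)$ for a holomorphic germ $g:(\CC^e,0)\to\CC^\ell$ and a good variety $V\subset\CC^\ell$ of the same codimension.

Choose $k\ge1$ so that the $(k+1)$-st power of the maximal ideal annihilates $T^1_{X_0}$. Let $S$ be the germ at $0$ of the space of polynomial maps $s:\CC^e\to\CC^\ell$ of degree at most $k$. Put
\[
X=\{(x,s)\mid g(x)+s(x)\in V\}\subset(\CC^e,0)\times S,
\]
with ideal $\cali$ and projection $f:X\to S$. The map $(x,s)\mapsto g(x)+s(x)$ is a submersion, so $X$ is the product of a germ of $V$ with a smooth germ. In particular, $X$ is Cohen-Macaulay. As the special fibre $X_0$ has the expected dimension, $f$ is flat.
\end{sit}

\begin{prop}\label{prop:family}
The family $f$ is a versal deformation of $X_0$, and $X$ satisfies \textup{(G0)}. The modules $\omega_X^{(2)}$ and $N_X=\Hom(\cali,\calo_X)$ are MCM, and
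\[
\depth\Hom(\cali,\omega_X^{(2)})\ge\dim X-2 .
\]
\end{prop}

\begin{proof}
All assertions but versality follow from \ref{prop:depth}, since $X$ is smooth over $V$.

The natural map $N_X\otimes\calo_{X_0}\to N_{X_0}$ to the normal module of $X_0$ is an isomorphism. For $n\ge2$ this holds because it is an isomorphism away from the singular point, and both modules have depth at least two.

For $n=1$ we use the theorem of Buchweitz that $\cali\otimes\omega_X$ is MCM when $X$ is reduced and licci; see \cite{Buc} and \cite[\S4.2]{Vas}. It applies by \ref{sit:construction}. We have $N_X=\Hom(\cali\otimes\omega_X,\omega_X)$, and the canonical dual of an MCM module commutes with reduction modulo a regular sequence. This gives the isomorphism.

By \ref{prop:depth}(2), $N_{X_0}$ is thus generated by the elements $\nu_1,\dots,\nu_\ell$ induced by the coordinate vector fields of $\CC^\ell$. The Kodaira-Spencer map at the origin sends $s=(s_1,\dots,s_\ell)$ to the class of $\sum s_i\nu_i$. It surjects onto $T^1_{X_0}$ by the choice of $k$. As $S$ is smooth, $f$ is versal.
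\end{proof}

\section{Freeness for Curves and Surfaces}\label{sec:proof}

In this section $f:X\to S$ is the family of \ref{sit:family}, with $n\in\{1,2\}$. We write $\omega=\omega_X$, $d=\dim X$ and $H=\Hom(\cali,\omega^{(2)})$. Recall that $T^1_{X/S}$ is the cokernel of the map $\calo_X^{e}\to N_X$ given by the derivatives $\partial/\partial x_i$.

By (G0), $\dim\Sing X\le d-4\le\dim S-2$, so Proposition \ref{prop:criterion} applies. By \ref{sit:classical} we also have $\dim C\le\dim S-1$. Thus $C$ has codimension at least $n+1$ in $X$.

\begin{prop}\label{prop:curves}
If $n=1$, then $\depth T^1_{X/S}\ge\dim S-1$.
\end{prop}

\begin{proof}
We follow \cite{vSt} and \cite[Theorem 4.3]{BEB}. The kernel of $\calo_X^e\to N_X$ is reflexive and agrees with $\omega^{-1}$ outside $C$. So it is isomorphic to $\Hom(\omega^{(2)},\omega)$, which is MCM. Hence $T^1_{X/S}$ has a resolution of length two by MCM modules, and its depth is at least $d-2=\dim S-1$.
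\end{proof}

For surfaces we resolve a dual of $T^1_{X/S}$ instead.

\begin{prop}\label{prop:surfaces}
If $n=2$, there is an exact sequence
\[
0\to\Ext^2_X(H,\omega)\to T^1_{X/S}\to G\to0
\]
in which $G$ is zero or Cohen-Macaulay of dimension $\dim S-1$. The first term is supported on the locus where $X$ is not Gorenstein.
\end{prop}

\begin{proof}
On $U=X\setminus C$ we have the exact sequence of vector bundles
\[
0\to\cali/\cali^2\to\calo_U^{e}\to\Omega_{U/S}\to0 .
\]
The bundle $\Omega_{U/S}$ has rank two and determinant $\omega$, so that $\Omega_{U/S}\otimes\omega\cong\Omega_{U/S}^*\otimes\omega^{2}$. Tensor the sequence with $\omega$, tensor its dual with $\omega^2$, and splice the two results. The maps extend uniquely to the reflexive extensions of the terms. With $W=\Hom(N_X,\omega)$, we get a complex
\begin{equation}\label{eq:complex}
0\to W\to\omega^{\oplus e}\to(\omega^{(2)})^{\oplus e}\to H\to G'\to0 .
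\end{equation}
Here $G'$ is defined as the cokernel, and it is supported on $C$. The first three terms are MCM by \ref{prop:family}.

The complex is exact. Indeed, let $\iota:U\to X$ be the inclusion. Since $\iota_*$ is left exact, \eqref{eq:complex} is exact at $W$ and at $\omega^{\oplus e}$. The module $M=\omega^{\oplus e}/W$ is the quotient of an MCM module by an MCM submodule. As $C$ has codimension at least three, $M$ has depth at least two along $C$. So $M=\iota_*\iota^*M$, and this is the kernel of $(\omega^{(2)})^{\oplus e}\to H$.

Let $L\subseteq H$ be the image of that map. Then $\depth M\ge d-1$ and $\depth L\ge d-2$. Since $\depth H\ge d-2$, we get $\depth G'\ge d-3\ge\dim C$. So $G'$ is zero or Cohen-Macaulay of codimension three. The same then holds for
\[
G=\Ext^3_X(G',\omega),
\]
and $\Ext^2_X(G',\omega)=0$.

The $\omega$-dual of $W\to\omega^{\oplus e}$ is the map $\calo_X^e\to N_X$, as one sees on $U$. Hence
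\[
T^1_{X/S}\cong\Ext^1_X(M,\omega)\cong\Ext^2_X(L,\omega).
\]
Dualizing $0\to L\to H\to G'\to0$ now yields the exact sequence
\[
0\to\Ext^2_X(H,\omega)\to T^1_{X/S}\to G\to\Ext^3_X(H,\omega).
\]
Its last term vanishes because $\depth H\ge d-2$. Finally, where $\omega$ is invertible, $H$ is isomorphic to the MCM module $N_X$, so the first term vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=1$, Proposition \ref{prop:curves} shows that $T_0=0$ and that $T$ is zero or Cohen-Macaulay. In this case put $G=T^1_{X/S}$.

For $n=2$, the first term in \ref{prop:surfaces} is supported in $\Sing X$, so it has dimension at most $\dim S-2$. The module $G$ has no non-zero submodule of such dimension. Hence $T_0=f_*\Ext^2_X(H,\omega)$ and $T/T_0=f_*G$. A change of the ambient germ alters $H$ only by summands $\omega^{(2)}$, which leaves $\Ext^2_X(H,\omega)$ unchanged. This proves (3), and (1) follows from \ref{prop:criterion}.

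For (2), let $C'$ be the support of $G$. We claim that $\dim(C'\cap\Sing X)\le\dim S-3$. Only the components of $\Sing X$ of codimension four in $X$ need attention, and only for $n=2$. At a general point $(x,s)$ of such a component, $X$ is of type $Q$ by (G0). The derivative of $g+s$ at $x$ is general, because $k\ge1$. By \ref{ex:cubic}, the germ of the fibre is the cone over the twisted cubic, and by versality $C=\Sing X$ near that point. So $G$ vanishes there for reasons of dimension, which proves the claim.

The Jacobi ideal $f_*G$ is MCM of rank one over $\calo_\Delta$. Its endomorphism ring $E$ is therefore a finite birational extension of $\calo_\Delta$ that satisfies Serre's condition $S_2$. Outside $f(C'\cap\Sing X)$, the space $C'$ is the normalization of $\Delta$ and $G$ is a module over it, by \ref{sit:classical}. So $E$ agrees with the normalization outside a subset of codimension at least two in $\Delta$. Hence the two rings are equal.
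\end{proof}

\begin{cor}\label{cor:C4}
For every normal surface singularity in $\CC^4$, the divisor $\Delta$ is free. The liftable vector fields form a free module if, and only if, the singularity is a complete intersection.
\end{cor}

\begin{proof}
The singularity is Cohen-Macaulay of codimension two, hence licci, so $\Delta$ is free. For a complete intersection, the liftable and the logarithmic vector fields coincide.

Otherwise, the singularity is given by the maximal minors of a $t\times(t+1)$ matrix with $t\ge2$ and entries vanishing at the origin. Every perturbation of the matrix is a deformation \cite{Sch}. Perturb it so that at the origin it has rank $t-2$ and general first derivatives. By \ref{ex:cubic}, the resulting singularity is the cone over the twisted cubic. Thus $T_0\ne0$. Then $T$ has projective dimension at least two over $\calo_S$, and the kernel of $\Der_S\to T$ is not free.
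\end{proof}

\section{Dual Varieties, and the Failure in Dimension Three}

In \cite[Section 7]{BEB}, the dual variety of an elliptic quintic appears as a slice of a free discriminant. The same use of projective duality describes slices of some of the divisors in \ref{cor:C4}.

\begin{example}
Let $E$ be the space of $t\times(t+1)$ matrices, $V\subset E$ the locus of rank less than $t$, and $L\subset E$ a general subspace of dimension four. Then $X_0=V\cap L$ is the cone over a smooth determinantal space curve, and the projection $V\to E/L$ is a deformation of $X_0$.

The dual variety of $\PP(V)$ is the Segre variety $\PP^{t-1}\times\PP^t$. Let $D$ be its section by $\PP(L^\perp)$, which is smooth of dimension $2t-5$ for $t\ge 3$. A smooth point $x\in V$ is critical for the projection exactly when some non-zero $\lambda\in L^\perp$ is conormal to $V$ at $x$. By biduality, $x$ is then conormal to the Segre variety at $\lambda$. As the section is transversal, that conormal space projects isomorphically onto the conormal space of $D$ at $\lambda$.

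The image of $\Sing V$ has codimension two in $E/L$. So the slice of the free divisor $\Delta$ along $E/L$ is, as a set, the cone over the dual variety of $D$. For $t=3$, the variety $D$ is a curve of genus $3$ and degree $10$ in $\PP^7$, and its dual is a hypersurface of degree $24$.
\end{example}

Finally, we show that Theorem \ref{thm:main} does not extend to threefolds.

\begin{prop}
Let $X_0\subset\CC^6$ be an isolated Gorenstein threefold singularity, so that $X_0$ is licci. If $\Delta$ is free, then $X_0$ is a complete intersection.
\end{prop}

\begin{proof}
The singularity is defined by the submaximal Pfaffians of an alternating matrix of size $2r+1$ with entries vanishing at the origin. Its deformations are exactly those obtained by perturbing the matrix \cite{BE,Wa}. The total space of a versal deformation is thus singular in codimension at least seven, and \ref{prop:criterion} applies. We must show that $\Delta$ is not free for $r\ge2$.

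First let $V\subset E=\bigwedge^2\CC^5$ be the cone over the Grassmannian, and let $L\subset E$ be a general subspace of dimension six. Then $V\cap L$ is the cone over the quintic del Pezzo surface. Its graded module $T^1$ is generated by the constant perturbations $E/L$, which have degree $-1$. The part of degree zero vanishes because the surface is rigid and has $H^1(\calo)=0$. So $V\to E/L=\CC^4$ is versal.

The space $\PP(L^\perp)=\PP^3$ meets the dual Grassmannian in five points $\lambda_1,\dots,\lambda_5$ in general position. The form $\lambda_i$ is tangent to $V$ along the three-dimensional linear space $\bigwedge^2\ker\lambda_i$. These five spaces make up the critical locus. As that locus is finite over the base, they map onto the hyperplanes $\lambda_i=0$. In suitable coordinates,
\[
\Delta=\{s_1s_2s_3s_4(s_1+s_2+s_3+s_4)=0\}.
\]
No non-zero constant vector field is tangent to $\Delta$, and the only linear ones are the multiples of the Euler field. The degrees of the coefficients of a homogeneous basis of $\Der_S(-\log\Delta)$ would thus add up to at least $7$. By Saito's criterion \cite{Sa}, they would add up to $5$. So $\Delta$ is not free, and $T/T_0$ is not Cohen-Macaulay for this cone.

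In general, perturb the matrix of $X_0$ so that at the origin it has rank $2r-4$ and general first derivatives. The resulting germ is given by a $5\times5$ matrix with general linear part. Scaling the coordinates shows that it occurs in a fibre of the family $V\to E/L$ above. It is not a complete intersection, and $V$ is smooth outside its vertex, so the germ is the cone itself.

By openness of versality, a nearby stalk of $T/T_0$ for $X_0$ has as a direct summand a smooth pull-back of the corresponding module for the cone. Hence $T/T_0$ is not Cohen-Macaulay, and $\Delta$ is not free.
\end{proof}

\end{document}
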